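\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\neigh}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quantization and hysteresis in nearest-neighbor opinion dynamics:\\ a counterexample to convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the opinion dynamics in which each of $N$ agents moves towards the average of the $k$ opinions nearest to its own need not converge, even for scalar opinions. On the line the choice of neighbors acts as a quantizer, and we arrange the population so that three such quantizers form a loop with hysteresis. This gives non-convergent solutions for every large $k$ and every $N\ge 7k$. If moreover $k\equiv2\pmod 3$, then in every dimension convergence fails on an open set of initial conditions, for all Krasowskii solutions in continuous time and for all fair update schedules in discrete time.
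\end{abstract}

\section{Introduction}

Limits on attention shape the way in which individuals influence each other. Two descriptions of these limits are common. In \emph{metric} models, such as that of Hegselmann and Krause~\cite{HK}, an agent listens to everybody within a given distance. In \emph{topological} models, an agent listens to a given number $k$ of nearest agents, however far they are. The second rule is supported by observations of bird flocks~\cite{Ballerini}, and it has been proposed as a model of opinion formation both in continuous time~\cite{Aydogdu,CFR,CFPR} and in discrete time~\cite{RF}. For identical agents the metric model always converges~\cite{BHT,CFPR}, and the proofs use the fact that influence is reciprocal. The nearest-neighbor relation is not reciprocal. As a result, convergence of the topological model has been proved only in special cases, and it has remained open whether opinions always converge. This paper answers the question in the negative.

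Our approach comes from quantized control. Ceragioli, De Persis and Frasca~\cite{CDF} studied a consensus system with a uniform quantizer in the loop, by means of Krasowskii solutions. They found that adding hysteresis to the quantizer removes sliding modes, but that it can create limit cycles. We apply this idea to a model whose definition contains neither quantizers nor memory. On the line, the average of the $k$ opinions nearest to a point is a staircase function of that point, that is, a quantizer, whose levels and thresholds are set by the population. Since an agent feeds its own opinion back into this quantizer, it can rest at several levels, and so it displays hysteresis. We design a population in which almost all agents stay nearly still, and provide uniform quantizers for three small groups. Each group shifts the thresholds of the next one, and the three groups switch in turn forever.

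We obtain three results, for large $k$ and any number $N\ge7k$ of agents. When $k\equiv 2\pmod 3$, we give an explicit open set of initial conditions, in any dimension, from which the discrete-time dynamics converges under no fair update schedule (Theorem~\ref{th:discrete}). This covers synchronous updates as well as the random updates of~\cite{RF}. From the same set, no Krasowskii solution of the continuous-time dynamics converges (Theorem~\ref{th:continuous}). Finally, with no condition on $k$ modulo $3$, there are scalar synchronous trajectories and scalar Carath\'eodory solutions which do not converge (Corollary~\ref{cor:all}). Our method needs $k$ to be large, and does not decide the question for small $k$.

The closest earlier results are the following. Rossi and Frasca~\cite{RF} proved that random updates lead almost surely to consensus if $N<2k$. Equilibria and convergence of the scalar continuous-time model are studied in~\cite{CFR}. Ceragioli, Frasca, Piccoli and Rossi~\cite{CFPR} proved that Carath\'eodory solutions converge when each agent follows a single other agent, and existence of such solutions for two neighbors is treated in~\cite{FR}. The counterexamples in~\cite{RF,CFR,CFPR} are equilibria which are not made of isolated clusters: they concern the form of the limit, rather than its existence. Endless switching was observed by Haskovec~\cite{Haskovec} in a second-order topological model, where agents have inertia. For metric models, non-convergent trajectories were recently found by Etesami and Touri~\cite{ET}, and then in~\cite{HOW,PZ}. Those examples use synchronous updates and depend on giving different radii to different agents, whereas here all agents obey the same rule.

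Some ingredients of our construction have precedents. Groups of agents held between two immobile clusters appear in~\cite[Example~1]{RF} and in~\cite{ET,HOW}. A loop of three inverting elements is the classical ring oscillator, and piecewise linear loops of this kind were studied by Glass and Pasternack~\cite{GP}. The idea of making a loop insensitive to delays, by letting each element wait for all of its inputs, is taken from the speed-independent circuits of Muller and Bartky~\cite{MB}.

Section~\ref{sec:prelim} defines the dynamics and relates it to quantization. Section~\ref{sec:config} describes the configuration and proves that it persists. Section~\ref{sec:dynamics} proves non-convergence, first in discrete and then in continuous time. Section~\ref{sec:conclusion} lists the questions which remain.

\medskip
{\bf Notations.} We write $\|\cdot\|$ for the Euclidean norm, $|W|$ for the cardinality of a set $W$, and ${\rm co}$ for the convex hull. In a list, $c^{[n]}$ stands for $n$ copies of $c$. The constants implied by $O(\cdot)$ are absolute.

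\section{Preliminaries}\label{sec:prelim}

\subsection{Nearest-neighbor dynamics}

Let $V=\{1,\dots,N\}$ be the set of agents, let $x_i\in\R^d$ be the opinion of agent $i$, and let $2\le k\le N$. A set $W\subseteq V$ is \emph{admissible} for $i$ at $x$ if $|W|=k$ and
\[
\|x_j-x_i\|\le\|x_l-x_i\|\qquad\text{for all } j\in W,\ l\notin W.
\]
The neighbor set $\neigh_i(x)$ is the admissible set obtained by breaking ties in favor of lower indices. An agent counts among its own nearest neighbors, as in~\cite{RF}, so the parameter $\kappa$ of~\cite{CFPR} equals $k-1$.

A \emph{schedule} is a sequence of sets $S(t)\subseteq V$, $t=0,1,\dots$. It is \emph{fair} if every agent belongs to infinitely many of them. The discrete-time dynamics is
\begin{equation}\label{eq:discrete}
x_i(t+1)=\begin{cases}\dfrac1k\displaystyle\sum_{j\in\neigh_i(x(t))}x_j(t)&\text{if } i\in S(t),\\[4mm] x_i(t)&\text{otherwise.}\end{cases}
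\end{equation}
Updates are synchronous if $S(t)=V$ for all $t$. In~\cite{RF} the sets $S(t)$ are independent uniformly distributed singletons, so the schedule is almost surely fair.

The continuous-time dynamics is
\begin{equation}\label{eq:continuous}
\dot x_i=f_i^{\neigh_i(x)}(x),\qquad\text{where}\quad f_i^W(x)=\frac1k\sum_{j\in W}a(\|x_j-x_i\|)\,(x_j-x_i).
\end{equation}
Here $a:[0,\infty)\to(0,\infty)$ is continuous and $a(0)=1$. This normalization and the factor $1/k$ only fix the unit of time. The standard case is $a\equiv1$, and we always take $a\equiv1$ when dealing with~\eqref{eq:discrete}.

\subsection{Krasowskii solutions}

Let $f$ be the righthand side of~\eqref{eq:continuous}. A locally absolutely continuous function is a \emph{Carath\'eodory solution} if $\dot x=f(x)$ almost everywhere. It is a \emph{Krasowskii solution} if almost everywhere
\[
\dot x\in\bigcap_{\delta>0}\overline{\rm co}\,\{f(x'):\|x'-x\|<\delta\}.
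\]
Carath\'eodory and Filippov solutions are Krasowskii solutions. Since $f$ is locally bounded, a local Krasowskii solution exists from every initial condition~\cite{AC}. A set which is admissible at points arbitrarily close to $x$ is admissible at $x$. Hence every Krasowskii solution satisfies, almost everywhere,
\begin{equation}\label{eq:inclusion}
\dot x_i\in{\rm co}\,\{f_i^W(x): W\text{ admissible for $i$ at }x\},\qquad i\in V.
\end{equation}

We shall often use the fact that two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. In particular, the $j$-th smallest of finitely many such functions is absolutely continuous, and at almost every time it has the derivative of any function which attains it. For instance, \eqref{eq:inclusion} implies that $\max_i\|x_i\|$ does not increase, so that solutions extend to $[0,\infty)$.

\subsection{Neighbor selection as a quantizer}

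The following elementary lemma describes the $k$ nearest neighbors on the line.

\begin{lemma}[Thresholds]\label{lem:thresholds}
Let $\xi_1,\dots,\xi_N$ be scalar opinions, let $\xi_{(1)}\le\dots\le\xi_{(N)}$ be their increasing rearrangement, and put $\theta_l=(\xi_{(l)}+\xi_{(l+k)})/2$ for $1\le l\le N-k$. Let $W$ be admissible for $i$, and suppose that the opinions in $W$ are not all equal. Then these opinions are $\xi_{(b+1)},\dots,\xi_{(b+k)}$ for some $b$ such that
\[
\theta_l\le\xi_i\quad\text{for } l\le b,\qquad\qquad \theta_l\ge\xi_i\quad\text{for } l>b.
\]
\end{lemma}

\begin{proof}
An opinion strictly between the least and the greatest opinion in $W$ is strictly closer to $\xi_i$ than one of these two, so all agents holding it belong to $W$. Thus the opinions in $W$ form a block $\xi_{(b+1)},\dots,\xi_{(b+k)}$. If $b\ge1$, then $\xi_{(b)}$ is the opinion of an agent outside $W$, and $\xi_{(b)}<\xi_{(b+k)}$. The inequality $|\xi_{(b+k)}-\xi_i|\le|\xi_{(b)}-\xi_i|$ then gives $\theta_b\le\xi_i$. Likewise $\theta_{b+1}\ge\xi_i$ if $b<N-k$. Finally, $\theta_l$ is nondecreasing in $l$.
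\end{proof}

The average of the neighbors is therefore the output of a quantizer with thresholds $\theta_l$. Raising an opinion raises the thresholds in which it appears, and so it can \emph{lower} the output for another agent. This is the source of negative feedback in what follows.

\section{A hysteretic configuration}\label{sec:config}

The following assumption holds until Section~\ref{sec:residues}.

\begin{assumption}\label{ass}
We have $k=3M-1$ for an integer $M$, and $N\ge19M-22$. Moreover $k\ge k_0$, where $k_0$ is the absolute constant of Lemma~\ref{lem:targets}.
\end{assumption}

Note that $N\ge7k$ implies $N\ge 19M-22$.

\subsection{Sites and offsets}

We assign each agent $i$ to a \emph{site} $s_i\in\{0,\dots,14\}$. For $1\le s\le13$, site $s$ receives $M+m_s$ agents, with $m_s$ as in Table~\ref{tab:sites}. This uses $13M-20$ agents. The others, called \emph{anchors}, are divided between sites $0$ and $14$, with at least $k$ at each. Given a scale $\sigma>0$, we write
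\begin{equation}\label{eq:coordinates}
x_i=\sigma\Big(\xi_i,\frac{w_i}{k}\Big),\qquad \xi_i=s_i+\frac{Y_{s_i}+y_i}{k},
\end{equation}
where $w_i\in\R^{d-1}$ and the integers $Y_s$ are given in Table~\ref{tab:sites}. We call $y_i\in\R$ the \emph{offset} of agent $i$. On a first reading one may take $d=1$, $a\equiv1$ and $\sigma=1$.

Ten agents are called \emph{mobile}. They form a group $A$ of two agents at site $8$, a group $B$ of five agents at site $9$, and a group $C$ of three agents at site $10$. The remaining agents of sites $1,\dots,13$ are called \emph{static}. Every anchor and every static agent has a \emph{nominal offset} $\bar y_i$, which is $0$ apart from the exceptions listed in Table~\ref{tab:sites}.

\begin{table}[ht]
\centering
\begin{tabular}{r|r|r|l|c}
$s$&$m_s$&$Y_s$&nonzero nominal offsets&mobile group\\ \hline
0&&$-54$&&\\
1&$-45$&$96$&&\\
2&$34$&$174$&&\\
3&$-13$&$18$&$28^{[4]}$&\\
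4&$-29$&$93$&&\\
5&$36$&$-9$&$12^{[2]},\,20,\,28,\,36,\,44$&\\
6&$-19$&$-75$&&\\
7&$8$&$21$&$(-40)^{[3]},\,(-24)^{[2]},\,(-16)^{[4]},\,-12,\,-8,\,-4$&\\
8&$0$&$0$&$(-10)^{[4]},\,-4$&$A$\\
9&$4$&$0$&&$B$\\
10&$1$&$15$&&$C$\\
11&$-9$&$87$&&\\
12&$24$&$39$&$(-8)^{[2]}$&\\
13&$-12$&$-12$&&\\
14&&$48$&&
\end{tabular}
\caption{The configuration.}\label{tab:sites}
\end{table}

Table~\ref{tab:groups} assigns to each mobile group $G$ a \emph{parent} group $P$. With $n_G=|P|$, it also assigns \emph{levels} $q^G_0<\dots<q^G_{n_G}$ and constants $c^G_1<\dots<c^G_{n_G}$. We call $q^G_0$ the \emph{bottom} and $q^G_{n_G}$ the \emph{top} level, and we omit the superscript when the group is clear. The offsets of the agents of $G$, in increasing order, are denoted by $G_1\le\dots\le G_{|G|}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|l|l|l}
$G$&$|G|$&parent&levels $q_h$&constants $c_h$&$2q_h-c_h$&$2q_{h-1}-c_h$\\ \hline
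$A$&2&$B$&$6,8,10,12,14,16$&$5,9,13,17,21$&$11^{[5]}$&$7^{[5]}$\\
$B$&5&$C$&$6,8,10,12$&$5,11,15$&$11,9,9$&$7,5,5$\\
$C$&3&$A$&$4,8,12$&$1,9$&$15,15$&$7,7$
\end{tabular}
\caption{The mobile groups.}\label{tab:groups}
\end{table}

\begin{lemma}[Hysteresis]\label{lem:hysteresis}
Let $G$ be a mobile group, let $1\le h\le n_G$, and let $u$ be a level of its parent. Then
\[
2q_h-c_h-u\ \begin{cases}\le-1&\text{if $u$ is the top level,}\\ \ge1&\text{otherwise,}\end{cases}
\qquad
2q_{h-1}-c_h-u\ \begin{cases}\ge1&\text{if $u$ is the bottom level,}\\ \le-1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
In Table~\ref{tab:groups}, each integer $2q_h-c_h$ lies strictly between the two highest levels of the parent, and each integer $2q_{h-1}-c_h$ lies strictly between the two lowest.
\end{proof}

We now fix the tolerances. Let
\[
\eps=10^{-3},\qquad \eta=\frac{\eps}{200},\qquad \phi(s)=1+s(14-s),\qquad
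E=\max_{i\text{ not mobile}}\frac{|y_i-\bar y_i|}{\phi(s_i)},
\]
and note that $1\le\phi\le50$ on the sites. Let $\gamma=0$ if $d=1$, and $\gamma=\eps$ otherwise. For $\rho\in\{1,2\}$, let $\Reg_\rho$ be the set of states such that
\begin{itemize}
\item $E\le\rho\eta$, and $\|w_i\|\le\rho\eta$ for all $i$;
\item the offsets of each mobile group $G$ lie in $[\,q_0-\rho\eps,\ q_{n_G}+\rho\eps\,]$.
\end{itemize}
In $\Reg_2$, every agent which is not mobile is within $\eps/2$ of its nominal offset.

Finally, let $X_0$ be the set of states in which $\|w_i\|<\eta$ for all $i$, and every offset differs by less than $\eta$ from the following value: $16$ in $A$, $12$ in $B$, $4$ in $C$, and $\bar y_i$ for the other agents. This is a nonempty open subset of $(\R^d)^N$, contained in $\Reg_1$.

\subsection{Local quantizers}

For $2\le s\le12$, the sites $s-1$, $s$ and $s+1$ together contain $k+e_s$ agents, where
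\[
e_s=m_{s-1}+m_s+m_{s+1}+1 .
\]
An agent at site $s$ must thus discard $e_s$ of them if $e_s>0$, and must add $|e_s|$ agents from sites $s\pm2$ if $e_s<0$. Accordingly, we define an integer $r_s$ and two nondecreasing lists $y'$, $y''$ of length $|e_s|$.
\begin{itemize}
\item If $e_s>0$, then $r_s=1$, the list $y'$ consists of the lowest offsets at site $s-1$, and $y''$ of the highest offsets at site $s+1$.
\item If $e_s<0$, then $r_s=2$, the list $y'$ consists of the highest offsets at site $s-2$, and $y''$ of the lowest offsets at site $s+2$.
\end{itemize}
For $1\le h\le|e_s|$ and $0\le p\le|e_s|$ we put
\begin{align}
\Theta_{s,h}&=T_s+y'_h+y''_h,\qquad\text{where } T_s=Y_{s-r_s}-2Y_s+Y_{s+r_s},\label{eq:Theta}\\
\ell_s(p)&=m_{s+1}-m_{s-1}+r_s(2p-|e_s|)+\tfrac13(Y_{s-1}-2Y_s+Y_{s+1}).\label{eq:ell}
\end{align}
We shall see that an agent at site $s$ is driven approximately to the offset $\ell_s(p)$, where $p$ is the number of thresholds $\Theta_{s,h}$ below \emph{twice} its offset. Table~\ref{tab:quantizers} evaluates~\eqref{eq:Theta} and~\eqref{eq:ell}, with nominal offsets for the agents which are not mobile.

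\begin{table}[ht]
\centering\small
\begin{tabular}{r|r|r|l|l|l}
$s$&$e_s$&$T_s$&$\ell_s(p)$&nominal thresholds $\Theta_{s,h}$&counts $p$\\ \hline
2&$-23$&$-309$&$4p-92$&$(-309)^{[23]}$&$23$\\
3&$-7$&$51$&$4p$&$51^{[7]}$&$0,7$\\
4&$-5$&$-87$&$4p-20$&$(-87)^{[5]}$&$5$\\
5&$-11$&$57$&$4p$&$17^{[3]},\,33^{[2]},\,41^{[2]},\,69^{[2]},\,73,\,77$&$0,3,5,7,9,11$\\
6&$26$&$162$&$2p$&$162^{[26]}$&$0$\\
7&$-10$&$-51$&$4p-40$&$(-51)^{[4]},\,(-39)^{[2]},\,-31,\,-23,\,-15,\,-7$&$0,4,6,7,8,9,10$\\
8&$13$&$21$&$2p-10$&$(-19)^{[3]},\,(-3)^{[2]},\,5^{[3]},\,5+B_1,$&$0,3,5$\\
&&&&\quad$9+B_2,\,13+B_3,\,17+B_4,\,21+B_5$&\\
9&$6$&$15$&$2p$&$5^{[3]},\,5+C_1,\,11+C_2,\,15+C_3$&$0$\\
10&$-3$&$9$&$4p$&$1,\,1+A_1,\,9+A_2$&$0$\\
11&$17$&$-120$&$2p-34$&$(-120)^{[17]}$&$17$\\
12&$4$&$-3$&$2p-8$&$(-3)^{[4]}$&$0,4$
\end{tabular}
\caption{The local quantizers. For each distinct nominal offset $\bar y$ at site $s$ (including $0$), in increasing order, the last column gives the number of thresholds below $2\bar y$.}\label{tab:quantizers}
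\end{table}

Two properties can be read from Table~\ref{tab:quantizers}. They hold whenever the mobile offsets lie between their bottom and top levels.
\begin{description}
\item[(P1)] For every nominal offset $\bar y$ at site $s$, the number $2\bar y$ is at distance at least $1$ from all the nominal thresholds of the site, and its count $p$ satisfies $\ell_s(p)=\bar y$.
\item[(P2)] At the site $s$ of a mobile group $G$ with parent $P$, the last $n_G$ nominal thresholds are $c_h+P_h$, and the others are at most $2q_0-7$. Moreover $\ell_s(|e_s|-n_G+p)=q_p$ for $0\le p\le n_G$.
\end{description}

\begin{example}
At site $5$ we have $e_5=-29+36-19+1=-11$ and $T_5=18+18+21=57$. The eleven highest nominal offsets at site $3$ are $0^{[7]},28^{[4]}$. The eleven lowest at site $7$ are $(-40)^{[3]},(-24)^{[2]},(-16)^{[4]},-12,-8$. Adding the two lists and $T_5$ gives the thresholds in Table~\ref{tab:quantizers}. For $\bar y=20$, five thresholds lie below $40$, and indeed $\ell_5(5)=20$.
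\end{example}

For a state in $\Reg_2$, we write the last $n_G$ actual thresholds at the site of $G$ as $\tilde c_h+P_h$. Here $\tilde c_h-T_s$ is the offset of fixed rank at a fixed site, and it belongs to a static agent with nominal offset $c_h-T_s$. Thus $|\tilde c_h-c_h|\le\eps$. We define the \emph{switching variables}
\begin{equation}\label{eq:z}
z^G_{j,h}=2G_j-\tilde c_h-P_h,\qquad 1\le j\le|G|,\quad 1\le h\le n_G .
\end{equation}
They are nondecreasing in $j$ and strictly decreasing in $h$. More precisely,
\begin{equation}\label{eq:gap}
z^G_{j,h}-z^G_{j,h'}\ge c_{h'}-c_h-2\eps\qquad\text{for } h\le h'.
\end{equation}
We also put
\[
p^-_j=|\{h:z^G_{j,h}>\gamma\}|,\qquad p^+_j=|\{h:z^G_{j,h}\ge-\gamma\}| .
\]

The \emph{target} of agent $i$, relative to an admissible set $W$, is
\[
v_i^W=y_i+\sum_{j\in W}a(\|x_j-x_i\|)\,(\xi_j-\xi_i).
\]
An update in~\eqref{eq:discrete} replaces $y_i$ by a target. By~\eqref{eq:inclusion}, along a Krasowskii solution $\dot y_i+y_i$ is almost everywhere a convex combination of targets.

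\begin{lemma}[Targets]\label{lem:targets}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, and let $\sigma$ be small enough, depending on $k$ and $a$; if $a\equiv1$, then $\sigma$ is arbitrary. Let $x\in\Reg_2$, and let $W$ be admissible for $i$.
\begin{description}
\item{(i)} If $i$ is an anchor, then $W$ consists of anchors of the same site.
\item{(ii)} If $i$ is static, then $|v_i^W-\bar y_i|\le(\phi(s_i)-\frac23)E+\frac\eta2\le\eps$.
\item{(iii)} If $i$ belongs to a mobile group $G$ and $y_i=G_j$, then $q_{p_j^-}-\eps\le v_i^W\le q_{p_j^+}+\eps$.
\item{(iv)} Let $d=1$. In case (ii), and in case (iii) when $p_j^-=p_j^+$, the list of the opinions in $W$ does not depend on the choice of $W$.
\end{description}
\end{lemma}

\begin{proof}
Every point $x_j/\sigma$ is within $O(1/k)$ of $(s_j,0)$. For large $k$, statement (i) follows, since sites $0$ and $14$ have at least $k$ agents each.

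Let now $s=s_i\in\{1,\dots,13\}$. We first reduce to the line. Put $\tilde\xi_j=\xi_i\pm\|x_j-x_i\|/\sigma$, with the plus sign if $\xi_j\ge\xi_i$. Then $W$ is admissible for $i$ for the scalar opinions $\tilde\xi$, and
\[
|\tilde\xi_j-\xi_j|\le\|w_j-w_i\|/k\le4\eta/k .
\]
Passing from $\xi$ to $\tilde\xi$ therefore changes each offset by at most $4\eta$, and leaves $y_i$ unchanged. If $d=1$ it changes nothing. In either case, it changes each $\Theta_{s,h}$ by at most $\gamma$. The opinions in $W$ are not all equal, because site $s$ has fewer than $k$ agents.

Suppose that $2\le s\le12$, and apply Lemma~\ref{lem:thresholds} to $\tilde\xi$. Let $L$ be the number of agents at sites $0,\dots,s-2$, so that the last agent of site $s+1$ has rank $L+k+e_s$. Put $L_0=L+\min\{e_s,0\}$. The ranks $L_0$ and $L_0+k$ belong to sites $s-2$ and $s+1$, whence $\theta_{L_0}=s-\frac12+O(1/k)$. Similarly $\theta_{L_0+|e_s|+1}=s+\frac12+O(1/k)$. For $1\le h\le|e_s|$, the ranks $L_0+h$ and $L_0+h+k$ are those of $y'_h$ and $y''_h$. By~\eqref{eq:coordinates}, the number $2k(\xi_i-\theta_{L_0+h})$ is then within $\gamma$ of $2y_i-\Theta_{s,h}$. We conclude that $b=L_0+p$, where
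\begin{equation}\label{eq:count}
|\{h:2y_i-\Theta_{s,h}>\gamma\}|\ \le\ p\ \le\ |\{h:2y_i-\Theta_{s,h}\ge-\gamma\}| .
\end{equation}
If $e_s>0$, then $W$ consists of the sites $s-1,s,s+1$, less $p$ agents of site $s-1$ and $e_s-p$ agents of site $s+1$. If $e_s<0$, then $W$ consists of these three sites, together with $|e_s|-p$ agents of site $s-2$ and $p$ agents of site $s+2$. In both cases
\begin{equation}\label{eq:sitesum}
\sum_{j\in W}(s_j-s)=m_{s+1}-m_{s-1}+r_s(2p-|e_s|).
\end{equation}

Suppose that $s=1$. Since $Y_0-2Y_1+Y_2=-72$, all agents of site $2$ are nearer to $i$ than all anchors. So $W$ consists of sites $1$ and $2$ and of $M+10$ anchors, and $\sum_{j\in W}(s_j-s)=24$. Suppose that $s=13$. Since $Y_{12}-2Y_{13}+Y_{14}=111$, and the nominal offsets at site $12$ are at least $-8$, all agents of site $12$ are nearer to $i$ than all anchors. So $W$ consists of sites $12$ and $13$ and of $M-13$ anchors, and $\sum_{j\in W}(s_j-s)=-37$.

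We now estimate the target. Replacing $a$ by $1$ changes it by at most $15k\max_{[0,15\sigma]}|a-1|$, and we choose $\sigma$ so that this is at most $\eta/4$. For $a\equiv1$,
\[
v_i^W=\sum_{j\in W}(s_j-s)-Y_s+\frac1k\sum_{j\in W}(Y_{s_j}+y_j).
\]
The set $W$ contains $k/3+O(1)$ agents of each of the sites $s-1,s,s+1$, and $O(1)$ other agents. All but $O(1)$ of its members have nominal offset $0$, and so satisfy $|y_j|\le\phi(s_j)E$. Moreover, $\phi(s-1)+\phi(s)+\phi(s+1)=3\phi(s)-2$. Hence, for general $a$,
\[
|v_i^W-\ell|\le\big(\phi(s)-\tfrac23\big)E+\tfrac\eta4+O(1/k),\qquad\text{where}\quad
\ell=\sum_{j\in W}(s_j-s)+\tfrac13(Y_{s-1}-2Y_s+Y_{s+1}).
\]
We take $k_0$ so large that the preceding steps apply and the term $O(1/k)$ is at most $\eta/4$. The whole error is then at most $100\eta+\eta/2\le\eps$.

It remains to identify $\ell$. For $s=1$ and $s=13$ we get $\ell=24-24=0$ and $\ell=-37+37=0$, as required. For the other sites $\ell=\ell_s(p)$, by~\eqref{eq:sitesum}. The deviations allowed in $\Reg_2$, together with $\gamma$, amount to less than $5\eps$ in~\eqref{eq:count}, which is below the margins in (P1) and (P2). For a static agent, $p$ is thus its count in Table~\ref{tab:quantizers}, and (ii) follows from (P1). For a mobile agent, (iii) follows from (P2). Finally, in the cases listed in (iv) the index $b$ is uniquely determined.
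\end{proof}

From now on $\sigma$ is fixed as in Lemma~\ref{lem:targets}. The next result shows that the motion of the mobile agents never destroys the quantizers.

\begin{proposition}[Strong invariance]\label{prop:invariance}
Every solution to~\eqref{eq:discrete}, under any schedule, and every Krasowskii solution to~\eqref{eq:continuous} which starts in $\Reg_1$ remains in $\Reg_1$.
\end{proposition}

\begin{proof}
In discrete time, averaging preserves the bound on the $w_i$. By Lemma~\ref{lem:targets}(i), it also preserves the bound $|y_i|\le\eta$ on the anchors. If $E\le\eta$, then (ii) gives $|v_i^W-\bar y_i|\le\phi(s_i)\eta$ for the static agents. The bound on the mobile agents follows from (iii).

In continuous time, consider an interval $[0,T]$ on which $x(t)\in\Reg_2$. By~\eqref{eq:inclusion} and (i), neither $\max_i\|w_i\|$ nor the maximum of $|y_i|$ over the anchors increases. At almost every time at which $E>\eta$, the maximum defining $E$ is therefore attained by a static agent $i$, and (ii) gives
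\[
\phi(s_i)\dot E\le\big(\phi(s_i)-\tfrac23\big)E+\tfrac\eta2-\phi(s_i)E<0 .
\]
Hence $E\le\eta$ on $[0,T]$. For an agent of a mobile group $G$, the number $\dot y_i+y_i$ lies in $[q_0-\eps,q_{n_G}+\eps]$ by (iii), so $y_i$ stays in this interval. Thus $x(t)\in\Reg_1$ on $[0,T]$. Since $\Reg_1$ is closed and lies in the interior of $\Reg_2$, the solution never leaves $\Reg_1$.
\end{proof}

\section{Non-convergent dynamics}\label{sec:dynamics}

In this section $(P,G,H)$ denotes one of the triples $(B,A,C)$, $(A,C,B)$, $(C,B,A)$. Thus $P$ is the parent of $G$, $G$ is the parent of $H$, and $H$ is the parent of $P$. The \emph{mirror image} of a statement is obtained by reversing the order of levels, thresholds and agents within each group, and changing the sign of the switching variables. Lemma~\ref{lem:hysteresis}, Lemma~\ref{lem:targets}(iii) and~\eqref{eq:gap} are unchanged by this operation, so each of the arguments below also proves its mirror image.

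\subsection{Discrete-time dynamics}

\begin{theorem}[Non-convergence under every schedule]\label{th:discrete}
Under Assumption~\ref{ass}, let $x(t)$ be the solution to~\eqref{eq:discrete} with $x(0)\in X_0$, for any fair schedule. Then $x(t)$ does not converge.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariance}, the state stays in $\Reg_1$. We say that a mobile agent is \emph{at} a level if its offset is within $\eps$ of it. Suppose that every mobile agent is at a level, as is the case at time $0$. Then each $z^G_{j,h}$ is within $4\eps$ of $2q-c_h-u$, where $q$ is the level of $G_j$ and $u$ is the level of $P_h$. This number is an odd integer. So $p_j^-=p_j^+$, and by Lemma~\ref{lem:targets}(iii) an updating agent moves to the level with this index. By induction, all mobile agents are at levels at all times.

Lemma~\ref{lem:hysteresis} now gives three rules for an updating agent of any group. The first two follow from the sign of its last switching variable. The third follows from the sign of its $h$-th variable if it is at level $q_h$ with $h\ge1$, and of its first variable if it is at the bottom.
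\begin{description}
\item[(R1)] If it is at the top and no agent of the parent group is at the top, then it stays at the top.
\item[(R2)] If it is not at the top and some agent of the parent group is not at the bottom, then it does not reach the top.
\item[(R3)] If all agents of the parent group are at the top, then it moves to a lower level or stays at the bottom.
\end{description}

We say that the system is in \emph{stage} $(P,+)$ if
\begin{center}
(a) all of $P$ is at the top,\quad (b) no agent of $H$ is at the top,\quad (c) not all of $G$ is at the bottom.
\end{center}
Stage $(P,-)$ is the mirror image. If (a), (b) and (c) hold at some time, then at the next time (a) holds by (R1), and (b) holds by (R2). By (R3) and fairness, (c) fails after finitely many steps. When it first fails, all of $G$ is at the bottom, no agent of $P$ is at the bottom, and not all of $H$ is at the top. This is stage $(G,-)$. In the same way, stage $(P,-)$ is followed by stage $(G,+)$.

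The system starts in stage $(B,+)$. It therefore runs forever through the cycle
\begin{equation}\label{eq:cycle}
(B,+)\to(A,-)\to(C,+)\to(B,-)\to(A,+)\to(C,-)\to(B,+),
\end{equation}
and each mobile agent visits both its top and its bottom level infinitely often.
\end{proof}

\begin{example}[Synchronous updates]
If $S(t)=V$, the agents of a group change level together, by one level per step. The levels of $(A,B,C)$ pass through
\[
(16,12,4),\quad(6,12,4),\quad(6,12,12),\quad(6,6,12),\quad(16,6,12),\quad(16,6,4)
\]
at times $0,5,7,10,15,17$, and they repeat with period $20$.
\end{example}

\begin{remark}[Random updates]
By Theorem~\ref{th:discrete}, the random dynamics of~\cite{RF} started in $X_0$ almost surely fails to converge. By contrast, it converges almost surely from every initial condition when $N<2k$~\cite{RF}. Since~\eqref{eq:discrete} commutes with translations and dilations, non-convergence also has positive probability under Assumption~\ref{ass} when the initial opinions are independent and uniform in $[0,1]^d$.
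\end{remark}

\subsection{Krasowskii dynamics}

In continuous time the agents spend time between levels. We therefore describe the stages through the switching variables.

\begin{lemma}[Switching rules]\label{lem:rules}
Consider a Krasowskii solution in $\Reg_1$, a group $G$ with parent $P$, and $z=z^G_{j,h}$. At almost every time $|\dot z|\le31$, and the following statements and their mirror images hold.
\begin{description}
\item[(D1)] If $z>\gamma$ and $z^P_{h,n_P}<-\gamma$, then $\dot z\ge\frac34-z$.
\item[(D2)] If $z<-\gamma$ and $z^P_{h,1}>\gamma$, then $\dot z\le-\frac34-z$.
\item[(D3)] If $z\ge-2\eps$ and all switching variables of $P$ exceed $\gamma$, then $\dot z\le-\frac34$.
\end{description}
\end{lemma}

\begin{proof}
Put $v=\dot G_j+G_j$ and $u=\dot P_h+P_h$. At almost every time, $v$ and $u$ obey the bounds of Lemma~\ref{lem:targets}(iii), and $\dot{\tilde c}_h+\tilde c_h$ is within $\eps$ of $c_h$ by (ii). Hence
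\begin{equation}\label{eq:zdot}
|\dot z+z-(2v-c_h-u)|\le\eps .
\end{equation}
Mobile offsets have speed at most $10+2\eps$, and $|\dot{\tilde c}_h|\le2\eps$. So $|\dot z|\le31$.

In (D1), we have $v\ge q_h-\eps$, and $u$ exceeds the second highest level of $P$ by at most $\eps$. Lemma~\ref{lem:hysteresis} and~\eqref{eq:zdot} give $\dot z+z\ge1-4\eps$. Statement (D2) is the mirror image of (D1).

In (D3), let $p=\max\{h,p_j^+\}$, and let $u^*$ be the top level of $P$. Then $v\le q_p+\eps$ and $u\ge u^*-\eps$. Moreover $z^G_{j,p}\ge-2\eps$, so that $z\ge c_p-c_h-4\eps$ by~\eqref{eq:gap}. By~\eqref{eq:zdot} and Lemma~\ref{lem:hysteresis},
\[
\dot z\le2q_p-c_h-u^*+4\eps-z\le2q_p-c_p-u^*+8\eps\le-1+8\eps .\qedhere
\]
\end{proof}

\begin{theorem}[Non-convergence of Krasowskii solutions]\label{th:continuous}
Under Assumption~\ref{ass}, no Krasowskii solution to~\eqref{eq:continuous} with $x(0)\in X_0$ converges.
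\end{theorem}

\begin{proof}
The solution stays in $\Reg_1$. For a triple $(P,G,H)$, put
\[
\alpha=z^P_{1,n_P},\qquad\beta=z^H_{|H|,n_H},\qquad\omega=z^G_{|G|,1}.
\]
Thus $\alpha$ is the least switching variable of $P$, and $\omega$ is the greatest switching variable of $G$. We say that stage $(P,+)$ can start at time $t_0$ if
\begin{equation}\label{eq:stage}
\alpha(t_0)\ge2\eps,\qquad\beta(t_0)\le-\tfrac34,\qquad\omega(t_0)\ge2\eps,
\end{equation}
and we define stage $(P,-)$ by the mirror image. For $P=B$, the values at time $0$ are within $4\eps$ of $5$, $-17$ and $15$. So stage $(B,+)$ can start at time $0$.

Assume~\eqref{eq:stage}, and let $[t_0,t_1)$ be the maximal interval on which
\[
\alpha>\eps,\qquad\beta<-\tfrac14,\qquad\omega>-2\eps .
\]
We apply Lemma~\ref{lem:rules} on this interval, recalling that $n_P=|H|$ and $n_H=|G|$.
\begin{itemize}
\item Since $\alpha>\gamma$ and $\beta<-\gamma$, rule (D1) gives $\dot\alpha\ge\frac34-\alpha$. Hence $\alpha\ge2\eps$ throughout.
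\item Since $\alpha>\gamma$, rule (D3) gives $\dot\omega\le-\frac34$. Hence $t_1$ is finite, and the times at which $\omega\le\eps$ form a final subinterval of length at most $4\eps$.
\item Before that subinterval $\omega>\gamma$, so (D2) gives $\dot\beta\le-\frac34-\beta$, and $\beta\le-\frac34$. Within it, $\beta\le-\frac34+31\cdot4\eps<-\frac12$.
\end{itemize}
The interval can therefore end only because $\omega(t_1)=-2\eps$. At that time, using~\eqref{eq:gap} and the fact that $c^P_{n_P}-c^P_1\ge8$, we have
\[
z^G_{|G|,1}=-2\eps,\qquad z^P_{1,1}\ge\alpha+7\ge\tfrac34,\qquad z^H_{1,n_H}\le\beta\le-2\eps .
\]
These inequalities are the mirror image of~\eqref{eq:stage} for the triple $(G,H,P)$. So stage $(G,-)$ can start at time $t_1$.

Each stage lasts at least $4\eps/31$, since $\omega$ changes by at least $4\eps$. The stages thus follow the cycle~\eqref{eq:cycle} and cover $[0,\infty)$. The variable $z^A_{1,1}$ is at least $7$ at the start of each stage $(A,+)$, and is negative at the start of each stage $(A,-)$. As it is a continuous function on the closed set $\Reg_1$, the solution does not converge.
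\end{proof}

Theorem~\ref{th:continuous} applies in particular to Carath\'eodory solutions, but it does not show that they exist. We now prove that, as in~\cite{CDF}, hysteresis rules out sliding modes.

\begin{proposition}[No sliding]\label{prop:sliding}
Let $d=1$, and let sites $0$ and $14$ have exactly $k$ agents each. Then every Krasowskii solution to~\eqref{eq:continuous} with $x(0)\in X_0$ is a Carath\'eodory solution.
\end{proposition}

\begin{proof}
Here $\gamma=0$. We claim that each switching variable $z$ vanishes only on a null set of times. Since $\dot z=0$ almost everywhere on $\{z=0\}$, it suffices to show that $\dot z\ne0$ almost everywhere on this set. Consider a stage $(P,+)$. The variables of $P$ are positive throughout, and those of $G$ are covered by (D3).

Let then $z=z^H_{j,h}$. At the start of the stage $z\le-2\eps$. Indeed, this holds at time $0$ by the definition of $X_0$, and at later stages because the previous stage was $(H,-)$. By (D3), there is a time $\tau$ in the stage such that $z^G_{h,1}>0$ before $\tau$ and $z^G_{h,1}<0$ after $\tau$. Before $\tau$, rule (D2) keeps $z\le-2\eps$. After $\tau$, Lemma~\ref{lem:targets}(iii) gives $\dot G_h+G_h\le q^G_0+\eps$. It also gives $\dot H_j+H_j\ge q^H_{h-1}-\eps$ whenever $z=0$, because then $z^H_{j,h'}>0$ for all $h'<h$. At almost every such time, \eqref{eq:zdot} and Lemma~\ref{lem:hysteresis} yield $\dot z\ge1-4\eps$. This proves the claim.

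Thus, at almost every time, $p_j^-=p_j^+$ for all mobile agents. Each anchor has only one admissible set. By Lemma~\ref{lem:targets}(iv), the righthand side of~\eqref{eq:inclusion} then reduces to $f_i^{\neigh_i(x)}(x)$ for every $i$.
\end{proof}

\subsection{Other values of $k$}\label{sec:residues}

The congruence in Assumption~\ref{ass} can be removed if we only ask for one non-convergent solution.

\begin{corollary}[All large $k$]\label{cor:all}
Let $d=1$. For every sufficiently large $k$ and every $N\ge7k$, there exist a non-convergent solution to~\eqref{eq:discrete} with synchronous updates, and a non-convergent Carath\'eodory solution to~\eqref{eq:continuous} on $[0,\infty)$.
\end{corollary}

\begin{proof}
Write $k=3M-\lambda$ with $\lambda\in\{1,2,3\}$. Give $M+\lambda m_s$ agents to each site $s\in\{1,\dots,13\}$, which leaves at least $2k$ anchors. Replace each mobile agent, and each agent with nonzero nominal offset, by a block of $\lambda$ agents. Define offsets by $\xi_i=s_i+\lambda(Y_{s_i}+y_i)/k$, and start from the offsets at the center of $X_0$.

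Agents with equal opinions have the same neighbor set. Under synchronous updates, those which coincide initially thus coincide forever. For the same reason, $f$ is tangent to the subspace on which these agents coincide. We take a Krasowskii solution of the restriction of $f$ to this subspace, which is also a Krasowskii solution to~\eqref{eq:continuous}.

On this subspace, the proof of Lemma~\ref{lem:targets} changes as follows. The number $e_s$ becomes $\lambda e_s$, and each threshold in Table~\ref{tab:quantizers} is repeated $\lambda$ times. If $p$ is measured in blocks of $\lambda$ thresholds, then~\eqref{eq:count} still holds, and the sum~\eqref{eq:sitesum} is multiplied by $\lambda$, as are the corresponding sums at sites $1$ and $13$. This factor is cancelled by the new unit of the offsets. Hence Lemma~\ref{lem:targets} holds for large $k$, with blocks in place of agents and with the same thresholds and levels. The proofs of Proposition~\ref{prop:invariance} and of Theorems~\ref{th:discrete} and~\ref{th:continuous} now apply unchanged, so neither solution converges. The proof of Proposition~\ref{prop:sliding} applies too, whatever the number of anchors, because the anchors of a site coincide and have zero velocity for every admissible set.
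\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that averaging over the $k$ nearest opinions need not converge, although all agents are identical and opinions are scalar. The selection of neighbors can realize a loop of hysteretic quantizers, and the resulting oscillation survives perturbations of the initial opinions, arbitrary fair schedules, and the passage to continuous time. Its amplitude is of order $1/k$ relative to the range of the opinions, and we have made no attempt to reduce $k_0$. It remains to find the least $k$ for which convergence fails, to determine the smallest ratio $N/k$ which allows oscillations, and to extend Theorems~\ref{th:discrete} and~\ref{th:continuous} to the other residues of $k$ modulo $3$.

\end{document}
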